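\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{introremark}[introtheorem]{Remark}

\newcommand{\fk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Gadd}{\mathbb{G}_a}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title{A Short Proof of the Jacobson-Morozov Lemma\\ for Algebraic Supergroups}
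\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Entova-Aizenbud and Serganova proved, by means of tensor categories, that a non-zero neat odd element in the Lie superalgebra of a quasi-reductive supergroup $G$ comes from an embedding $OSp(1|2)\to G$, unique up to conjugation.

We prove this theorem using the Jordan normal form, an equivariant projection, and the weights of $\fsl_2$-modules. A single conjugation lemma gives both existence and uniqueness.
\end{abstract}

\section{Introduction}

\subsection{}

We work over an algebraically closed field $\fk$ of characteristic zero.

By theorems of Morozov, Jacobson and Kostant \cite{Mor,Jac,Kos}, a non-zero nilpotent element in the Lie algebra of a reductive group is part of an $\fsl_2$-triple, and it determines the triple up to conjugation.

Entova-Aizenbud and Serganova \cite{ES1} found the analogue for odd elements. It concerns algebraic supergroups $G$ which are \emph{quasi-reductive}, meaning that the underlying algebraic group $G_{\bar 0}$ is reductive. The role of the inclusion $\Gadd\subset SL_2$ is played by $\Gadd^{(1|1)}\subset OSp(1|2)$, where the Lie superalgebra of $\Gadd^{(1|1)}$ is generated by one odd element $X$. Not every odd nilpotent element qualifies, and the obstruction can be read off its Jordan form.

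\begin{definition*}
An odd operator on a finite-dimensional vector superspace is \emph{neat} if it is nilpotent and all its Jordan blocks have odd size. Equivalently, it defines a $\Gadd^{(1|1)}$-module with no indecomposable summand of superdimension zero.
\end{definition*}

The purpose of this paper is to give an elementary proof of the main theorem of \cite{ES1} (see Theorem \ref{thm:JM}):

\begin{introtheorem}\label{intro:JM}
Let $G$ be a quasi-reductive algebraic supergroup with Lie superalgebra $\g$. Suppose that $0\neq x\in\g_{\bar 1}$ is neat on all finite-dimensional representations of $G$, and let $i:\Gadd^{(1|1)}\hookrightarrow G$ be the homomorphism with $di(X)=x$.

Then $i$ extends to an injective homomorphism $OSp(1|2)\hookrightarrow G$, and any two extensions are conjugate under $G_{\bar 0}$.
\end{introtheorem}

\begin{introremark}
The proof uses neatness on just one faithful representation. We therefore also recover the criterion for neatness given in \cite{ES1}; see Corollary \ref{cor:criterion}, which includes the converse of Theorem \ref{intro:JM}.
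\end{introremark}

Here is the idea. Extending $i$ amounts to finding an odd element $y\in\g$ such that
$$[[x,y],x]=x,\qquad [[x,y],y]=-y.$$
If $V$ is a faithful representation, a Jordan basis for $x$ gives a solution $y$ in $\gl(V)$. We would like to project it to $\g$, but $\g$ need not have a $\g$-stable complement in $\gl(V)$; for instance, $\fsl(n|n)$ has none in $\gl(n|n)$. However, the first equation can be rewritten as
$$[y,x^2]=x,\qquad\text{where } x^2=\tfrac12[x,x],$$
and here $y$ is bracketed only with an \emph{even} element of $\g$. So this equation is preserved by any $G_{\bar 0}$-equivariant projection $\pi:\gl(V)_{\bar 1}\to\g_{\bar 1}$. To recover the second equation, we take the component of $z=\pi(y)$ in the $(-1)$-eigenspace of $\ad[x,z]$. Lemma \ref{lem:conj} shows that this component is conjugate to $y$ by an element fixing $x$, so it solves both equations. The same lemma, applied in $G$ instead of $GL(V)$, is the uniqueness statement.

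The only earlier proof of Theorem \ref{intro:JM} that we know is the one in \cite{ES1}. It computes the semisimplification of the category of $\Gadd^{(1|1)}$-modules, uses projective $G$-modules to show that a certain monoidal functor is exact, applies super-Tannakian reconstruction, and then matches the resulting homomorphism with $i$ through Deligne filtrations and an open orbit argument. None of these steps is needed here. Neither are the classical Jacobson-Morozov Lemma and the complete reducibility of $\osp(1|2)$-modules.

Our two devices are adapted from the even case. Projecting from $\gl(V)$ along an invariant complement, and then correcting the result, is the method of Jacobson \cite{Jac}, building on Morozov \cite{Mor}. The successive approximation in Lemma \ref{lem:conj} is the argument of Kostant \cite{Kos} for the conjugacy of $\fsl_2$-triples.

The case of $\gl(m|n)$, which is Lemma \ref{lem:jordan} below, follows from the description of $OSp(1|2)$-modules in \cite{ES1}, and was treated with explicit matrices by Ko \cite{Ko}. The closest recent work is \cite{ES2}, which recalls Theorem \ref{intro:JM} from \cite{ES1} and studies the weight components of $x$ with respect to an $\fsl_2$-triple containing $x^2$. By \cite[Proposition 2]{ES2}, a nilpotent $x$ is neat exactly when its component of weight zero vanishes, and in that case $x$ is conjugate to its next component. Since $x$ commutes with $x^2$, this vanishing is equivalent to $x\in[\g_{\bar 1},x^2]$. Thus, for quasi-reductive $G$, condition (b) of Corollary \ref{cor:criterion} is their criterion in another form.

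\section{Notation}

Lie superalgebras and representations are finite-dimensional over $\fk$. Algebraic supergroups are affine, and their representations are algebraic. An algebraic group, possibly disconnected, is \emph{reductive} if all its representations are semisimple.

\subsection{Lie superalgebras}\label{ssec:lie}

For an odd element $x$ of a Lie superalgebra we put $x^2=\frac12[x,x]$. The Jacobi identity gives $[x^2,x]=0$ and $\ad(x^2)=(\ad x)^2$. In particular, for odd $z$ we have
\begin{equation}\label{eq:jacobi}
[[x,z],x]=-[x,[x,z]]=[z,x^2].
\end{equation}

We need one fact about $\fsl_2$, see \cite[\S6.3, \S7.2]{Hum}. If operators $e,h,f$ on a finite-dimensional space satisfy $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$, then $h$ is diagonalizable with integer eigenvalues, and $\Ker e$ lies in the sum of the eigenspaces with non-negative eigenvalues.

\subsection{Supergroups}\label{ssec:groups}

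Let $G$ be an algebraic supergroup and $\g=\Lie(G)$. We write $g.v$ for the adjoint action of $g\in G_{\bar 0}$ on $v\in\g$. We use the following standard facts.

\begin{itemize}
\item $G$ has a faithful representation, that is, a closed embedding into some $GL(V)$ \cite[Chapter 11]{CCF}.

\item The functor $G\mapsto(G_{\bar 0},\g)$ is an equivalence between algebraic supergroups and Harish-Chandra pairs \cite{CF,Mas}. Consequently, if $K$ is a supergroup with $K_{\bar 0}$ connected, then $\varphi\mapsto d\varphi$ identifies the homomorphisms $K\to G$ with those homomorphisms $\Lie(K)\to\g$ whose even part is the differential of a homomorphism $K_{\bar 0}\to G_{\bar 0}$. The last condition always holds for $K_{\bar 0}=SL_2$, which is semisimple and simply connected.

\item If $a\in\g_{\bar 0}$ acts nilpotently on all representations of $G_{\bar 0}$, then $\exp(a)\in G_{\bar 0}$ is defined, and it acts on $\g$ as $\exp(\ad a)$.
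\end{itemize}

\subsection{The supergroups \texorpdfstring{$OSp(1|2)$ and $\Gadd^{(1|1)}$}{OSp(1|2) and Ga(1|1)}}

The simple Lie superalgebra $\osp(1|2)$ has even part $\fsl_2$, with standard basis $E,H,F$, and odd part with basis $X,Y$. The brackets involving odd elements are
\begin{gather*}
[X,X]=2E,\qquad [X,Y]=H,\qquad [Y,Y]=-2F,\qquad [H,X]=X,\qquad [H,Y]=-Y,\\
[E,X]=[F,Y]=0,\qquad [E,Y]=-X,\qquad [F,X]=-Y.
\end{gather*}
As in \cite{ES1}, $OSp(1|2)$ denotes the connected supergroup with Harish-Chandra pair $(SL_2,\osp(1|2))$. Its subgroup $\Gadd^{(1|1)}$ has underlying group $\Gadd$ and Lie superalgebra $\fk E\oplus\fk X$. All non-zero odd elements of $\osp(1|2)$ are $SL_2$-conjugate, so the choice of $X$ is immaterial.

By Section \ref{ssec:groups}, a homomorphism $i:\Gadd^{(1|1)}\to G$ is determined by $di(X)$. Hence $\varphi:OSp(1|2)\to G$ extends $i$ if and only if $d\varphi(X)=di(X)$.

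\section{Orthosymplectic pairs}

\subsection{Definition}

\begin{definition}
An \emph{$\osp$-pair} in a Lie superalgebra is a pair $(x,y)$ of odd elements such that $h=[x,y]$ satisfies $[h,x]=x$ and $[h,y]=-y$.
\end{definition}

By \eqref{eq:jacobi}, the relation $[h,x]=x$ says that $z=y$ is a solution of the linear equation
\begin{equation}\label{eq:star}
[z,x^2]=x.\tag{$*$}
\end{equation}

\begin{lemma}\label{lem:pairs}
For any algebraic supergroup $G$, the map $\varphi\mapsto(d\varphi(X),d\varphi(Y))$ is a $G_{\bar 0}$-equivariant bijection from the homomorphisms $OSp(1|2)\to G$ to the $\osp$-pairs in $\Lie(G)$. If $d\varphi(X)\neq0$, then $\varphi$ is injective.
\end{lemma}

\begin{proof}
The elements $X,Y$ form an $\osp$-pair and generate $\osp(1|2)$. Conversely, given an $\osp$-pair $(x,y)$, put $e=x^2$, $h=[x,y]$, $f=-y^2$. Then $[h,e]=2e$, $[h,f]=-2f$, $[e,x]=[f,y]=0$, and
$$[e,y]=[x,h]=-x,\qquad [f,x]=-[y,h]=-y,\qquad [e,f]=-[[e,y],y]=h.$$
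So $e,h,f,x,y$ satisfy all the relations of $E,H,F,X,Y$, and the bijection follows from Section \ref{ssec:groups}.

If $x=d\varphi(X)\neq0$, then $d\varphi$ is injective because $\osp(1|2)$ is simple. So $\Ker\varphi$ is a finite normal subgroup of $SL_2$, and lies in $\{\pm1\}$. Since $\varphi(-1).x=-x\neq x$, it is trivial.
\end{proof}

\subsection{Jordan blocks}

Let $x$ be an odd nilpotent operator on a superspace $V$. The kernels and images of its powers are graded subspaces, so the usual construction of a Jordan basis can be carried out with homogeneous vectors. Thus $V$ is a direct sum of blocks, each with a basis $v_0,\dots,v_m$ of alternating parity such that $xv_j=v_{j+1}$; we set $v_{-1}=v_{m+1}=0$. These blocks are the indecomposable $\Gadd^{(1|1)}$-summands of $V$, and a block has non-zero superdimension exactly when its size $m+1$ is odd.

\begin{lemma}\label{lem:jordan}
If $x\in\gl(V)_{\bar 1}$ is neat, then there is an $\osp$-pair $(x,y)$ in $\gl(V)$.
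\end{lemma}

\begin{proof}
On each block $v_0,\dots,v_{2n}$ define the odd operator $y$ by
$$yv_{2k}=k\,v_{2k-1},\qquad yv_{2k+1}=(k-n)\,v_{2k}\qquad(0\le k\le n).$$
For $k=n$ both sides of the second formula are zero. The operator $h=xy+yx$ satisfies $hv_j=(j-n)v_j$, whence $[h,x]=x$ and $[h,y]=-y$.
\end{proof}

\subsection{The conjugation lemma}

\begin{lemma}\label{lem:conj}
Let $L$ be any algebraic supergroup, $(x,y)$ an $\osp$-pair in $\fl=\Lie(L)$, and $z\in\fl_{\bar 1}$ a solution of \eqref{eq:star}. Then $\ad[x,z]$ is diagonalizable on $\fl$, and the component of $z$ in its $(-1)$-eigenspace equals $u.y$ for some $u\in L_{\bar 0}$ fixing $x$.
\end{lemma}

\begin{proof}
We are free to replace $z$ by $g.z$, for any $g\in L_{\bar 0}$ fixing $x$: this changes neither the hypothesis nor the truth of the conclusion.

Put $h=[x,y]$. By the proof of Lemma \ref{lem:pairs}, the elements $x^2,h,-y^2$ satisfy the relations of $\fsl_2$. So the eigenspaces of $\ad h$ define a grading $\fl=\bigoplus_{k\in\mathbb Z}\fl^k$, with $x\in\fl^1$ and $y\in\fl^{-1}$. Both $y$ and $z$ solve \eqref{eq:star}, so $[x^2,z-y]=0$. By Section \ref{ssec:lie},
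\begin{equation}\label{eq:positive}
z-y\in\fl^{\geq0}.
\end{equation}
Therefore the even element $b=[x,z]-h=[x,z-y]$ lies in $\fl^{\geq1}$. It commutes with $x$, since $[x,b]=[x^2,z-y]=0$.

Suppose that $b\neq0$, and let $a\in\fl^k$, $k\geq1$, be its non-zero component of lowest degree. As $x$ is homogeneous, $a$ commutes with $x$. In any representation of $L_{\bar 0}$, the element $a$ raises the generalized eigenvalues of $h$ by $k$, so it acts nilpotently. Thus $g=\exp(a/k)$ is an element of $L_{\bar 0}$ fixing $x$. From $[a,h]=-ka$ we get $g.h=h-a$, while $g.b\in a+\fl^{>k}$. Hence
$$[x,g.z]=g.(h+b)\in h+\fl^{>k}.$$
So replacing $z$ by $g.z$ either makes $b$ zero or raises its lowest degree.

After finitely many such replacements we have $[x,z]=h$. Then \eqref{eq:positive} says that the component of $z$ in the $(-1)$-eigenspace of $\ad[x,z]$ is $y$.
\end{proof}

\section{The super Jacobson-Morozov Lemma}

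\subsection{Main statement}

Since $G$ has a faithful representation, the following statement contains Theorem \ref{intro:JM}.

\begin{theorem}\label{thm:JM}
Let $G$ be a quasi-reductive algebraic supergroup with Lie superalgebra $\g$, and let $i:\Gadd^{(1|1)}\to G$ be a homomorphism. Assume that $x=di(X)$ is non-zero, and neat on some faithful representation $V$ of $G$.

Then $i$ extends to an injective homomorphism $OSp(1|2)\hookrightarrow G$. Any two extensions are conjugate by an element of $G_{\bar 0}$ fixing $x$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:pairs}, we must show that $x$ can be completed to an $\osp$-pair in $\g$, and that any two completions are conjugate. Regard $\g$ as a subalgebra of $\gl(V)$. Lemma \ref{lem:jordan} gives an $\osp$-pair $(x,y)$ in $\gl(V)$.

\emph{Step 1: solving \eqref{eq:star} in $\g$.}
Since $G_{\bar 0}$ is reductive, there is a $G_{\bar 0}$-equivariant projection $\pi:\gl(V)_{\bar 1}\to\g_{\bar 1}$. It commutes with $\ad(x^2)$, because $x^2\in\g_{\bar 0}$. So $z=\pi(y)\in\g_{\bar 1}$ satisfies
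$$[z,x^2]=\pi([y,x^2])=\pi(x)=x.$$

\emph{Step 2: existence.}
Apply Lemma \ref{lem:conj} with $L=GL(V)$. The component $y'$ of $z$ in the $(-1)$-eigenspace of $\ad[x,z]$ equals $u.y$ for some $u$ fixing $x$, so $(x,y')$ is an $\osp$-pair. The subspace $\g$ contains $z$ and is stable under $\ad[x,z]$, so it contains every eigencomponent of $z$. Hence $y'\in\g$.

\emph{Step 3: uniqueness.}
Let $(x,y_1)$ and $(x,y_2)$ be $\osp$-pairs in $\g$. Then $y_2$ solves \eqref{eq:star} and lies in the $(-1)$-eigenspace of $\ad[x,y_2]$. Lemma \ref{lem:conj}, applied with $L=G$ to the pair $(x,y_1)$ and the solution $y_2$, gives $u\in G_{\bar 0}$ with $u.x=x$ and $u.y_1=y_2$.
\end{proof}

\subsection{A corollary}

The proof of Theorem \ref{thm:JM} is now complete. Reductivity entered only in Step 1, so part of the argument applies to all supergroups. We record this together with the converse of the theorem.

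\begin{corollary}\label{cor:criterion}
Let $G$ be any algebraic supergroup, $\g=\Lie(G)$ and $x\in\g_{\bar 1}$. Consider the conditions:
\begin{enumerate}
\item[(a)] $x=d\varphi(X)$ for some homomorphism $\varphi:OSp(1|2)\to G$;
\item[(b)] $x\in[\g_{\bar 1},x^2]$;
\item[(c)] $x$ is neat on every representation of $\g$;
\item[(d)] $x$ is neat on some faithful representation of $G$.
\end{enumerate}
Then $\mathrm{(a)}\Leftrightarrow\mathrm{(b)}\Rightarrow\mathrm{(c)}\Rightarrow\mathrm{(d)}$. If $G$ is quasi-reductive, all four conditions are equivalent.
\end{corollary}

\begin{proof}
For (a)$\Rightarrow$(b), note that $d\varphi(Y)$ solves \eqref{eq:star}. The implication (c)$\Rightarrow$(d) is clear.

Assume (b), let $z\in\g_{\bar 1}$ solve \eqref{eq:star}, and fix a representation of $\g$. By \eqref{eq:jacobi}, $x$ raises the generalized eigenvalues of $[x,z]$ by $1$, so it acts nilpotently. Choose a homogeneous Jordan basis, and let $v_0,\dots,v_m$ be one of its blocks. For $1\le j\le m$ let $c_j$ be the coefficient of $v_{j-1}$ in $zv_j$, and put $c_0=c_{m+1}=0$. Comparing the coefficients of $v_{j+1}$ in $xv_j=zx^2v_j-x^2zv_j$ gives
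$$1=c_{j+2}-c_j\qquad(0\le j<m).$$
If $m$ were odd, summing over $j=0,2,\dots,m-1$ would give $(m+1)/2=0$. So every block has odd size, which proves (c).

Thus (b) implies (d). Lemma \ref{lem:jordan} then gives an $\osp$-pair $(x,y)$ in $\gl(V)$ for a faithful $V$, and Step 2 above, applied to $z$, gives an $\osp$-pair $(x,y')$ in $\g$. By Lemma \ref{lem:pairs}, this proves (b)$\Rightarrow$(a).

Finally, for quasi-reductive $G$, Step 1 above proves (d)$\Rightarrow$(b).
\end{proof}

\begin{remark}
The implication (d)$\Rightarrow$(b) can fail when $G$ is not quasi-reductive. For $G=\Gadd^{(1|1)}$ and $x=X$, a Jordan block of size $3$ is a faithful representation on which $x$ is neat, but $[\g_{\bar 1},x^2]=0$.
\end{remark}

\end{document}
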